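\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\lcm}{{\mathrm{lcm}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\m}{\mathbb{M}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\bo}{\bar{1}}

\begin{document}

\title{Two families of negacyclic BCH codes via balanced digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and $m\geq 2$. Wang, Sun and Ding found the three largest odd coset leaders modulo $q^m-1$ and $q^m+1$, and derived from them the parameters of negacyclic BCH codes of length $\frac{q^m-1}{2}$ and $\frac{q^m+1}{2}$ with small dimensions. This paper gives a short proof of these results for all $q$ and $m$. A residue modulo $q^m+1$ is measured from the midpoint $\frac{q^m+1}{2}$ and written with balanced digits. Multiplication by $q$ then becomes a negacyclic shift without carries, and the largest odd coset leaders are found by a parity argument on words over $\{-1,0,1\}$. Modulo $q^m-1$, the problem reduces to splitting $m$ into three parts. The only result quoted is the BCH bound.
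\end{abstract}

\begin{IEEEkeywords}
Balanced expansion, coset leader, cyclotomic coset, negacyclic BCH code.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

Let $q$ be an odd prime power and let $n$ be coprime to $q$. A \emph{negacyclic code} of length $n$ over $\gf(q)$ is an ideal of $\gf(q)[x]/(x^n+1)$. It has parameters $[n,k,d]$ if its dimension is $k$ and its minimum Hamming distance is $d$. Fix a primitive $2n$-th root of unity $\beta$, so that the roots of $x^n+1$ are the odd powers of $\beta$, and write $\m_{\beta^a}(x)$ for the minimal polynomial of $\beta^a$ over $\gf(q)$. The \emph{negacyclic BCH code} $\C_{(q,n,\delta,0)}$ with \emph{designed distance} $\delta$ is generated by
$$\lcm\left(\m_{\beta}(x),\m_{\beta^3}(x),\ldots,\m_{\beta^{2\delta-3}}(x)\right).$$
For $\delta=1$ it is the whole space. When $\delta$ is large, the code is determined by the largest odd leaders of the $q$-cyclotomic cosets modulo $2n$.

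Negacyclic codes go back to Berlekamp \cite{Berlekamp}, and their BCH bound can be found in Krishna and Sarwate \cite{KS90}. Wang, Sun and Ding \cite{WSD} treated the lengths $n=\frac{q^m\pm1}{2}$. Their main result consists of the three largest odd coset leaders modulo $q^m\pm 1$, the sizes of their cosets, and the resulting code parameters. Later, Lian and Zhu \cite{LZ} found further odd coset leaders modulo $q^m-1$, taking the first three from \cite{WSD}. Related lengths were studied in \cite{ZLX} and \cite{LWZ}.

The proof in \cite{WSD} has three parts. Modulo $q^m-1$, it starts from a theorem of Ding \cite{Ding15}, compares the extremal leaders of different $q$-weights, and tests the candidates over several ranges of shifts. Modulo $q^m+1$ with $q^m\equiv1\pmod 4$, it combines a criterion of Zhu, Shi, Wang and Helleseth \cite{ZSWH} with two nested four-case analyses, followed by a separate argument for the third leader. For $q^m\equiv 3\pmod 4$, it quotes the largest coset leaders from \cite{LLGS,YLLY}. In \cite{LLGS} these are obtained by recursively dividing an interval into $2^{(m-5)/2}$ pieces and estimating residues on the pieces.

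The objective of this paper is to replace all of this, including the quoted results on coset leaders, with a few comparisons of words. The point is the choice of coordinates. In ordinary $q$-adic digits, multiplication by $q$ modulo $q^m+1$ creates borrows. In balanced digits centred at $\frac{q^m+1}{2}$ it is a shift, and order and parity can still be read from the digits. The formulas of \cite{WSD} for this modulus become the words in Table \ref{tab-words}.

\begin{table}[h]
\caption{Balanced digits of $\frac{q^m+1}{2}-\delta_i$, where $\delta_i$ is the $i$-th largest odd coset leader modulo $q^m+1$, $m\geq 4$, and $\bo=-1$.}\label{tab-words}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}\hline
$i$ & $q^m\equiv 1\pmod 4$ & $q^m\equiv 3\pmod 4$, $m=2k+1$\\\hline
1 & $0^m$ & $1(\bo1)^k$\\
2 & $10^{m-2}1$ & $10(\bo1)^{k-1}0$\\
3 & $10^{m-3}10$ & $10(\bo1)^{k-2}0\bo1$\\\hline
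\end{tabular}
\end{table}

Several ingredients are known. The description of cosets modulo $q^m-1$ by cyclic shifts is standard, and runs of equal digits are used in \cite{WSD,LZ}. The merging of gaps in Lemma \ref{lem-minus} is a variant of a truncation step in \cite[Section III]{WSD}. The parity count in Lemma \ref{lem-one} has a precursor in \cite[Section IV]{WSD}, for the ordinary digits $\frac{q-3}{2},\frac{q-1}{2},\frac{q+1}{2}$. Balanced expansions are classical \cite[Section 4.1]{Knuth}, and extremal words, including signed ones, are a familiar tool in distribution modulo $1$ \cite{AG,Dubickas}. We have not seen balanced expansions applied to these coset leaders before.

Section \ref{sec-prelim} translates coset leaders into words. Sections \ref{sec-minus} and \ref{sec-plus} prove the main result for the two lengths. Section \ref{sec-large}, which is not needed for it, gives a direct proof of the companion theorems of \cite{WSD} on small designed distances. Section \ref{sec-final} is a summary.

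\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
The following notation is fixed.
\begin{itemize}
\item $m\geq 2$, $\varepsilon\in\{1,-1\}$ and $N=2n=q^m-\varepsilon$.
\item $[a,b]$ is the set of integers from $a$ to $b$.
\item $C_a=\{aq^j\bmod N: j\geq0\}$ is the $q$-cyclotomic coset of $a$, and its least element is its \emph{coset leader}. All elements of $C_a$ have the parity of $a$.
\item $\delta_1>\delta_2>\cdots$ are the odd coset leaders modulo $N$.
\item Statements involving $\delta_3$ assume $q^m\geq25$. This excludes only $q^m=9$, where $\delta_2=1$ and $\delta_3$ does not exist.
\end{itemize}

\subsection{From coset leaders to codes}

\begin{lemma}[BCH bound, {\cite[Lemma 4]{KS90}}]\label{lem-bch}
Let $a$ be odd. If the generator polynomial of a negacyclic code of length $n$ vanishes at $\beta^a,\beta^{a+2},\ldots,\beta^{a+2(r-1)}$, then every nonzero codeword has weight at least $r+1$.
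\end{lemma}

\begin{lemma}\label{lem-code}
Let $\delta_i$ be the least odd coset leader with $\delta_i\geq2\delta-1$. Then $\C_{(q,n,\delta,0)}$ has dimension $|C_{\delta_1}|+\cdots+|C_{\delta_i}|$. Moreover, $d\geq\frac{\delta_i+1}{2}$ if $\varepsilon=1$, and $d\geq\delta_i$ if $\varepsilon=-1$.
\end{lemma}

\begin{proof}
For odd $a$, the generator polynomial vanishes at $\beta^a$ exactly when the leader of $C_a$ is less than $\delta_i$. This gives the dimension, and shows that $\beta,\beta^3,\ldots,\beta^{\delta_i-2}$ are zeros. If $\varepsilon=-1$, their inverses are zeros too, since $q^m\equiv-1\pmod N$. Now apply Lemma \ref{lem-bch}.
\end{proof}

\subsection{From words to coset leaders}
Choose a set of digits $D$ and an origin $z$ by
$$
(D,z)=\begin{cases}
\left([0,q-1],\ N\right)&\text{if }\varepsilon=1,\\
\left(\left[-\frac{q-1}{2},\frac{q-1}{2}\right],\ n\right)&\text{if }\varepsilon=-1.
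\end{cases}
$$
A \emph{word} is an element $w=w_1\cdots w_m$ of $D^m$, and its \emph{value} is $v(w)=\sum_{j=1}^mw_jq^{m-j}$. Words are ordered lexicographically. Inside a word, a bar denotes a minus sign and an exponent denotes repetition.

Extend $w$ to a sequence $(w_j)_{j\in\mathbb Z}$ by the rule $w_{j+m}=\varepsilon w_j$. A string of consecutive terms of this sequence is a \emph{block} of $w$, and a block of length $m$ is a \emph{shift} of $w$. Call $w$ \emph{leading} if no shift of $w$ exceeds $w$ and $z+w_1+\cdots+w_m$ is odd.

\begin{lemma}\label{lem-words}
If $w$ is the $i$-th smallest leading word, then $\delta_i=z-v(w)$, and $|C_{\delta_i}|$ is the number of distinct shifts of $w$.
\end{lemma}

\begin{proof}
As $D$ consists of $q$ consecutive integers, $\lambda(w)=z-v(w)$ is a decreasing bijection from $D^m$ onto $[0,N]$ if $\varepsilon=1$, and onto $[1,N-1]$ if $\varepsilon=-1$. Both ranges contain every odd residue exactly once. Also $\lambda(w)\equiv z+w_1+\cdots+w_m\pmod2$. For the shift $w'=w_2\cdots w_{m+1}$ we have
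$$v(w')=qv(w)-w_1N.$$
Since $qz\equiv z\pmod N$, it follows that $\lambda(w')\equiv q\lambda(w)\pmod N$. So if $\lambda(w)$ is odd, then $\lambda$ maps the shifts of $w$ onto $C_{\lambda(w)}$, and it maps the largest shift to the coset leader.
\end{proof}

Three consequences of the definitions will be used freely.
\begin{itemize}
\item If $\varepsilon=-1$, the negative of a block is a block.
\item All shifts of $w$ have digit sums of the same parity, and at most one of these words is leading.
\item If $w$ is leading, then $|w_j|\leq w_1$ for all $j$. In particular, a leading word that begins with $1$ has all its digits in $\{\bo,0,1\}$.
\end{itemize}

\section{Negacyclic BCH codes with length $\frac{q^m-1}{2}$}\label{sec-minus}

Here $\varepsilon=1$. Shifts are cyclic, and leading words have odd digit sum.

\begin{lemma}\label{lem-minus}
The three largest odd coset leaders modulo $q^m-1$ are
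\begin{align*}
\delta_1&=(q-1)q^{m-1}-1,\\
\delta_2&=\delta_1-q^{\lfloor\frac{2m-1}{3}\rfloor}-q^{\lfloor\frac{m-1}{3}\rfloor},\\
\delta_3&=\begin{cases}
\delta_1-q^{\lceil\frac{2m-1}{3}\rceil}-q^{\lfloor\frac{m}{3}\rfloor-1}&\text{if }3\nmid(m+1),\\
\delta_1-q^{\frac{2m-1}{3}}-q^{\frac{m+1}{3}}&\text{if }3\mid(m+1).
\end{cases}
\end{align*}
Their cosets have size $m$, except that $|C_{\delta_2}|=\frac m3$ if $3\mid m$.
\end{lemma}

\begin{proof}
No leading word begins with $0$. Those that begin with $1$ have the form
$$10^{g_1-1}\,10^{g_2-1}\cdots10^{g_s-1},\qquad g_j\geq 1,\quad g_1+\cdots+g_s=m.$$
Of two words of this form, the smaller has the lexicographically larger list of gaps $(g_1,\ldots,g_s)$. Hence such a word is leading exactly when $s$ is odd and its list is the least of its rotations. Call these lists \emph{admissible}. The largest admissible list is $(m)$, and its word has value $q^{m-1}$.

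A triple $(a,b,c)$ with sum $m$ is admissible exactly when $a\leq b$ and $a<c$, or $a=b=c$. Its word has value $q^{m-1}+q^{b+c-1}+q^{c-1}$. Let $m\geq5$. Maximising first $a$ and then $b$ gives the two largest admissible triples:
$$
\begin{array}{c|cc}
m&\text{largest}&\text{second largest}\\\hline
3k&(k,k,k)&(k-1,k+1,k)\\
3k+1&(k,k,k+1)&(k-1,k+2,k)\\
3k+2&(k,k+1,k+1)&(k,k,k+2)
\end{array}
$$
An admissible list with $s\geq5$ is smaller than the admissible triple $(g_1,g_2,g_3+\cdots+g_s)$. This triple has $c\geq3a\geq a+2$, so it is not the largest one. Thus the table gives the second and third smallest leading words.

For $m\in\{3,4\}$ the only admissible lists are $(m)$ and $(1,1,m-2)$. The next leading word is $20^{m-2}1$, the least word of odd digit sum that begins with $2$. For $m=2$ the smallest leading words are $10$, $21$ and, if $q\geq5$, $30$. In every case, subtracting the values from $q^m-1$ gives the stated formulas by Lemma \ref{lem-words}.

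Finally, the word of a triple $(a,b,c)$ has $\frac m3$ shifts if $a=b=c$, and $m$ shifts otherwise. Each of the other words found has a digit that occurs only once, so it has $m$ shifts.
\end{proof}

\begin{theorem}\label{thm-minus}
Let $n=\frac{q^m-1}{2}$ and take $\delta_1,\delta_2,\delta_3$ from Lemma \ref{lem-minus}. Put $\kappa=\frac m3$ if $3\mid m$, and $\kappa=m$ otherwise. The parameters of $\C_{(q,n,\delta,0)}$ are
$$
\begin{cases}
\left[n,\ m,\ \frac{\delta_1+1}{2}\right]&\text{if }\frac{\delta_2+3}{2}\leq\delta\leq\frac{\delta_1+1}{2},\\
\left[n,\ m+\kappa,\ d\geq\frac{\delta_2+1}{2}\right]&\text{if }\frac{\delta_3+3}{2}\leq\delta\leq\frac{\delta_2+1}{2},\\
\left[n,\ 2m+\kappa,\ d\geq\frac{\delta_3+1}{2}\right]&\text{if }\delta=\frac{\delta_3+1}{2}.
\end{cases}
$$
In the first case all nonzero codewords have the same weight.
\end{theorem}

\begin{proof}
Lemmas \ref{lem-code} and \ref{lem-minus} give the dimensions and the bounds $d\geq\frac{\delta_i+1}{2}$. In the first case each coordinate is nonzero in at most $(q-1)q^{m-1}$ codewords. So the average weight of the $2n$ nonzero codewords is at most $\frac{(q-1)q^{m-1}}{2}=\frac{\delta_1+1}{2}$, and all of them attain the lower bound.
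\end{proof}

\begin{example}
For $q=3$ and $m=5$, the lists $(5)$, $(1,2,2)$, $(1,1,3)$ give the words $10000$, $11010$, $11100$ and the leaders $161$, $131$, $125$. The codes have parameters $[121,5,81]$, $[121,10,d\geq66]$ and $[121,15,d\geq63]$.
\end{example}

\section{Negacyclic BCH codes with length $\frac{q^m+1}{2}$}\label{sec-plus}

Here $\varepsilon=-1$, so the sequence of a word has period $2m$. Leading words have even digit sum if $q^m\equiv1\pmod4$, and odd digit sum if $q^m\equiv3\pmod 4$. In each case, parity forces a certain block to occur.

\begin{lemma}\label{lem-one}
If $q^m\equiv1\pmod4$, then
$$\delta_1=n,\qquad\delta_2=n-q^{m-1}-1,\qquad\delta_3=n-q^{m-1}-q,$$
and their cosets have sizes $1$, $2m$ and $2m$.
\end{lemma}

\begin{proof}
The smallest leading word is $0^m$, which has one shift. For $0\leq r\leq m-2$ put
$$U_r=10^r10^{m-2-r}.$$
A period of its sequence contains the digit $1$ twice, and the shift starting at the second $1$ is $10^{m-2-r}\bo0^r<U_r$. So $U_r$ is leading and has $2m$ shifts.

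Conversely, let $w$ be leading with $w_1=1$. The block $w_1\cdots w_{m+1}$ has an odd number of nonzero digits, begins with $1$ and ends with $\bo$. Its nonzero digits therefore cannot alternate in sign. Hence some shift $u$ of $w$ begins with $10^r1$, where $r\leq m-2$. If $r\geq m-3$, then $u=U_r$ because its digit sum is even, and so $w=U_r$. If $r<m-3$, then $w\geq u>U_{m-3}$.

Thus the second leading word is $U_{m-2}$, and for $m\geq3$ the third is $U_{m-3}$. For $m=2$ and $q\geq5$ the third is $20$, with the four shifts $20$, $0\bar2$, $\bar20$, $02$. The three values are always $0$, $q^{m-1}+1$ and $q^{m-1}+q$, and Lemma \ref{lem-words} applies.
\end{proof}

\begin{lemma}\label{lem-three}
If $q^m\equiv3\pmod4$, then $m$ is odd,
$$\delta_1=\frac{(q-1)n}{q+1},\qquad
\delta_2=\frac{(q-1)(q^m-2q^{m-2}-1)}{2(q+1)},\qquad
\delta_3=\begin{cases}\delta_2-(q-1)^2&\text{if }m\geq5,\\ \delta_2-(q+1)&\text{if }m=3,\end{cases}$$
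and their cosets have sizes $2$, $2m$ and $2m$.
\end{lemma}

\begin{proof}
As $q^2\equiv1\pmod 4$, we have $m=2k+1$ with $k\geq 1$. Put
$$A=1(\bo1)^k,\qquad W_j=10(\bo1)^j\,0\,(\bo1)^{k-1-j}\quad(0\leq j\leq k-1).$$
These words have digit sum $1$, and $A<W_{k-1}<\cdots<W_0$. The shifts of $A$ are $A$ and $-A$, so $A$ is leading. The word $W_j$ has no block $11$. A period of its sequence contains one block $10$ besides the initial one if $j\geq1$, and no other if $j=0$. The shift starting there begins with $10(\bo1)^{k-1-j}\bo0$. It is thus smaller than the word $10\bo1\bo1\cdots$, while $W_j$ is larger. So $W_j$ is leading and has $2m$ shifts.

Conversely, let $k\geq2$ and let $w\leq W_{k-2}$ be leading, so that $w_1=1$. If $w_2=\bo$, then by maximality every $1$ in the sequence is followed by $\bo$. By negation every $\bo$ is followed by $1$, and $w=A$. Otherwise $w$ begins with $10\bo$ or $100$, and therefore
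\begin{equation}\label{eq-forbidden}
11,\quad\bo\bo\quad\text{and}\quad101\quad\text{are not blocks of }w.
\end{equation}

We claim that $10(\bo1)^j0$ is then a block for some $j\leq k-1$. If $00$ is a block, go back to the preceding nonzero digit and negate if necessary to obtain $100$. Suppose that $00$ is not a block. Since $m$ and the digit sum are odd, the word $w$ has an even number of zeros. So there are at least two distances between successive zeros in $w_2\cdots w_{m+2}$. They add up to $m$, and hence one of them is an odd number $2j+1<m$. The digit before this pair of zeros is nonzero, and by negation we may take it to be $1$. By \eqref{eq-forbidden}, the $2j$ digits between the zeros are $(\bo1)^j$. This proves the claim.

Let $u$ be a shift beginning with this block. From $u\leq w\leq W_{k-2}$ we get $j\geq k-2$. If $j=k-1$, then $u=W_{k-1}$. If $j=k-2$, then $u=10(\bo1)^{k-2}0xy$ for two digits $x,y$. Here $x=\bo$ because $u\leq W_{k-2}$, $y\neq0$ by parity, and $y\neq\bo$ by \eqref{eq-forbidden}. So $u=W_{k-2}$. In both cases $u$ is leading, and so $w=u$. Hence the three smallest leading words are $A$, $W_{k-1}$, $W_{k-2}$.

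For $k=1$, the words over $\{\bo,0,1\}$ with first digit $1$ and odd digit sum are $A$, $W_0$, $111$, $11\bo$ and $1\bo\bo$. The last three and their negatives are the six shifts of $111$. So the three smallest leading words are $A$, $W_0=100$ and $111$.

The formulas now follow from Lemma \ref{lem-words}, since
$$v(A)=\frac{q^m+1}{q+1},\qquad v(W_{k-1})=q^{m-1}-\frac{q^{m-2}-q}{q+1},$$
and the third value exceeds the second by $q^2-2q+1$ if $k\geq2$, and by $q+1$ if $k=1$.
\end{proof}

\begin{theorem}\label{thm-plus}
Let $n=\frac{q^m+1}{2}$ and take $\delta_1,\delta_2,\delta_3$ from Lemmas \ref{lem-one} and \ref{lem-three}. Put $\kappa=1$ if $q^m\equiv1\pmod4$, and $\kappa=2$ otherwise. The parameters of $\C_{(q,n,\delta,0)}$ are
$$
\begin{cases}
[n,\ 2m(i-1)+\kappa,\ d\geq\delta_i]&\text{if }i\in\{1,2\}\text{ and }\frac{\delta_{i+1}+3}{2}\leq\delta\leq\frac{\delta_i+1}{2},\\
[n,\ 4m+\kappa,\ d\geq\delta_3]&\text{if }\delta=\frac{\delta_3+1}{2}.
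\end{cases}
$$
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem-code} with Lemmas \ref{lem-one} and \ref{lem-three}.
\end{proof}

\begin{example}
Let $q=3$.
\begin{itemize}
\item For $m=4$, the words $0000$, $1001$, $1010$ give the leaders $41$, $13$, $11$. The codes have length $41$ and dimensions $1$, $9$, $17$.
\item For $m=5$, the words $1\bo1\bo1$, $10\bo10$, $100\bo1$ give the leaders $61$, $47$, $43$. The codes have length $122$ and dimensions $2$, $12$, $22$.
\end{itemize}
\end{example}

\section{The negacyclic BCH codes with large dimensions}\label{sec-large}

For small $\delta$, the parameters are deduced in \cite{WSD} from results on coset leaders in \cite{LDL17,LiuDL}. For completeness we prove them directly for both lengths. The argument is a size estimate of a standard kind (compare \cite{AKS}).

\begin{theorem}\label{thm-large}
Let $h=\lfloor m/2\rfloor$. Put $\ell=m$ if $\varepsilon=1$, and $\ell=2m$ if $\varepsilon=-1$. Suppose that
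$$
2\leq\delta\leq\begin{cases}
q^h+1&\text{if $\varepsilon=1$ and $m$ is even},\\
(q^{h+1}+1)/2&\text{if $\varepsilon=1$ and $m$ is odd},\\
(q^h+3)/2&\text{if $\varepsilon=-1$ and $m$ is even},\\
(q^{h+1}-q+2)/2&\text{if $\varepsilon=-1$ and $m$ is odd}.
\end{cases}
$$
Let $T$ be the set of odd $a\in[1,2\delta-3]$ with $q\nmid a$. Then $\C_{(q,n,\delta,0)}$ has generator polynomial $\prod_{a\in T}\m_{\beta^a}(x)$ and dimension
$$n-\ell\left\lceil\frac{(2\delta-3)(q-1)}{2q}\right\rceil.$$
Put $\delta'=\delta+1$ if $\delta\equiv\frac{q+1}{2}\pmod q$, and $\delta'=\delta$ otherwise. Then $d\geq\delta'$ if $\varepsilon=1$, and $d\geq2\delta'-1$ if $\varepsilon=-1$.
\end{theorem}

\begin{proof}
The exponents of the zeros form the set $\bigcup_{a\in T}C_a$. It contains $1,3,\ldots,2\delta'-3$, because $q\mid 2\delta-1$ when $\delta'=\delta+1$. It is closed under negation if $\varepsilon=-1$. Lemma \ref{lem-bch} gives the bounds on $d$. Since
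$$|T|=\delta-1-\left\lfloor\frac{2\delta-3+q}{2q}\right\rfloor=\left\lceil\frac{(2\delta-3)(q-1)}{2q}\right\rceil,$$
it remains to show that the numbers $aq^j$ with $a\in T$ and $0\leq j<\ell$ are distinct modulo $N$.

Suppose that two of them are congruent. Using $q^m\equiv\varepsilon$ and interchanging the two if necessary, we obtain $a,b\in T$, $0\leq j\leq h$ and $\eta\in\{1,\varepsilon\}$ such that $N$ divides $M=aq^j-\eta b$ and $(a,j,\eta)\neq(b,0,1)$. As $q\nmid b$, we have $M\neq0$.

If $\varepsilon=-1$, then $a,b\leq q^{m-2h}(q^h-1)$, so $|M|\leq q^{m-2h}(q^{2h}-1)<N$. If $\varepsilon=1$ and $m$ is odd, then $aq^j$ and $b$ lie in $[1,N-1]$, so again $|M|<N$. Both are impossible. If $\varepsilon=1$ and $m$ is even, then $a,b<2q^h$ gives $-N<M<2N$. Thus $aq^j=q^m-1+b$, which forces $j=h$ and $b\equiv1\pmod{q^h}$. As $b$ is odd, $b=1$ and $a=q^h\notin T$, a contradiction.
\end{proof}

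\section{Summary and concluding remarks}\label{sec-final}

The results proved above are due to Wang, Sun and Ding \cite{WSD}, and the leaders in Lemma \ref{lem-three} go back to \cite{LLGS,YLLY}. The contribution of this paper lies in the proofs.
\begin{itemize}
\item One correspondence (Lemma \ref{lem-words}) describes the odd coset leaders and their coset sizes for both moduli.
\item The three largest odd leaders come from a list of three gaps (Lemma \ref{lem-minus}), from two successive equal signs (Lemma \ref{lem-one}), or from two successive zeros at odd distance (Lemma \ref{lem-three}). No residue is estimated in these lemmas, and no earlier result on coset leaders is used.
\item The code parameters follow in the full ranges of \cite{WSD} (Theorems \ref{thm-minus}, \ref{thm-plus} and \ref{thm-large}), with the usual Plotkin average in place of a character sum.
\end{itemize}
The exact distances in \cite[Section V]{WSD}, for generator polynomials with one or two irreducible factors, are independent of the main result and were not reconsidered here.

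\begin{thebibliography}{99}

\bibitem{AG} J.-P. Allouche and A. Glen, ``Extremal properties of (epi)Sturmian sequences and distribution modulo 1,'' \emph{Enseign. Math.} (2), vol. 56, pp. 365--401, 2010.

\bibitem{AKS} S. A. Aly, A. Klappenecker, and P. K. Sarvepalli, ``On quantum and classical BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, pp. 1183--1188, 2007.

\bibitem{Berlekamp} E. R. Berlekamp, \emph{Algebraic Coding Theory}. New York: McGraw-Hill, 1968.

\bibitem{Ding15} C. Ding, ``Parameters of several classes of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 10, pp. 5322--5330, 2015.

\bibitem{Dubickas} A. Dubickas, ``On the distance from a rational power to the nearest integer,'' \emph{J. Number Theory}, vol. 117, pp. 222--239, 2006.

\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Vol. 2: Seminumerical Algorithms}, 3rd ed. Reading, MA: Addison-Wesley, 1997.

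\bibitem{KS90} A. Krishna and D. V. Sarwate, ``Pseudocyclic maximum-distance-separable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, no. 4, pp. 880--884, 1990.

\bibitem{LDL17} C. Li, C. Ding, and S. Li, ``LCD cyclic codes over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, pp. 4344--4356, 2017.

\bibitem{LZ} M. Lian and S. Zhu, ``Several classes of BCH codes of length $n=\frac{q^m-1}{2}$,'' arXiv:2405.19965, 2024.

\bibitem{LiuDL} H. Liu, C. Ding, and C. Li, ``Dimensions of three types of BCH codes over $\gf(q)$,'' arXiv:1608.03027, 2016.

\bibitem{LWZ} J. Liu, H. Wu, and L. Zhu, ``BCH and LCD cyclic codes of length $n=\lambda(q^m+1)$ over finite fields,'' arXiv:2603.07688, 2026.

\bibitem{LLGS} Y. Liu, R. Li, L. Guo, and H. Song, ``Dimensions of nonbinary antiprimitive BCH codes and some conjectures,'' arXiv:1712.06842, 2017.

\bibitem{WSD} X. Wang, Z. Sun, and C. Ding, ``Two families of negacyclic BCH codes,'' arXiv:2207.01877, 2022.

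\bibitem{YLLY} H. Yan, H. Liu, C. Li, and S. Yang, ``Parameters of LCD BCH codes with two lengths,'' \emph{Adv. Math. Commun.}, vol. 12, no. 3, pp. 579--594, 2018.

\bibitem{ZLX} Y. Zhang, L. Liu, and X. Xie, ``Two types of narrow-sense negacyclic BCH codes,'' arXiv:2307.12762, 2023.

\bibitem{ZSWH} H. Zhu, M. Shi, X. Wang, and T. Helleseth, ``The $q$-ary antiprimitive BCH codes,'' arXiv:2109.13803, 2021.

\end{thebibliography}

\end{document}
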